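# Banning colours: a short proof of Lazar's generating function for staircase Ferrers graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazar found the generating function for the characteristic polynomials of the homogenized $(k,\dots,k)$-arrangements, or equivalently for the chromatic polynomials of the $k$-staircase Ferrers graphs. His proof passes through broken circuits, D-permutations, surjective staircases and a six-variable recurrence. We prove the theorem in half a page: ban some colours from one side of the graph, and colour a single vertex. The same step gives his formulas for complex arrangements and complete bipartite graphs. We also give short proofs of the six-variable recurrence and of the D-permutation formula, although neither is needed any longer.

## 1. The theorem and earlier work

Let $\nu=(\nu_1,\dots,\nu_n)$ be a sequence of nonnegative integers. The *homogenized $\nu$-arrangement* $\mathcal H_\nu$ consists of the real hyperplanes
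$$x_i-x_j=y_{i\ell}\qquad(1\le i<j\le n+1,\quad 1\le \ell\le \nu_i).$$
The *Ferrers graph* $G_\nu$ has *row vertices* $v_1,\dots,v_n$ and *column vertices* $c_{i\ell}$ for $1\le i\le n$ and $1\le\ell\le\nu_i$. Its edges join $c_{i\ell}$ to $v_j$ whenever $i\le j$. For $\nu=(k,\dots,k)$ we write $\mathcal H_{n,k}$ and $G_{n,k}$.

For a central arrangement $\mathcal A$ with intersection lattice $L$, put
$$\chi(\mathcal A;t)=\sum_{X\in L}\mu(\hat0,X)\,t^{\operatorname{rk}L-\operatorname{rk}X}.$$
Write $\operatorname{ch}(G;t)$ for the chromatic polynomial, and $(a)_r=a(a-1)\cdots(a-r+1)$.

**Theorem 1** (Lazar [5, Theorems 4.2 and 5.1, Corollaries 5.2 and 5.3]). *For every $\nu$, an invertible $\mathbb Z$-linear change of coordinates identifies the intersection lattice of $\mathcal H_\nu$ with the bond lattice of $G_\nu$. For all $n,k\ge1$ we have $\operatorname{ch}(G_{n,k};t)=t\,\chi(\mathcal H_{n,k};t)$, and*
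$$\sum_{n\ge1}\chi(\mathcal H_{n,k};t)\,u^n=\sum_{r\ge1}\frac{(t-1)_{r-1}\,\big((t-1)_r\big)^k\,u^r}{\prod_{i=1}^r\big(1-i(t-i)^ku\big)}.\tag{1}$$

Lazar also states (1) for the bond lattices of graphs $\Gamma_V$. Here $V$ is a finite set of positive integers, and each odd element is joined to every larger even element. His hypothesis is that the even elements have degrees $k,2k,\dots,nk$. Such a graph is $G_{n,k}$, possibly with isolated vertices, which do not affect the bond lattice. So Theorem 1 includes that statement.

### Earlier work

The case $k=1$ is due to Lazar and Wachs [6]. The only proof of the general case that we know in the literature is Lazar's. It has five stages, of which the first three rest on [6]:

1. The broken circuit theorem expresses $\chi$ through increasing-decreasing forests.
2. A bijection takes these forests to D-permutations.
3. A second bijection takes D-permutations to certain surjective staircases.
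4. A case analysis extends the six-variable recurrence of Randrianarivony [8] and Zeng [12] to these staircases.
5. The recurrence is solved and specialized, and the signs are adjusted.

Two earlier direct counts are relevant. Ehrenborg and van Willigenburg [3, Theorem 4.3] express the chromatic polynomial of a Ferrers graph with $n$ rows as a sum over $2^{n-1}$ vectors. Each vector records the numbers of colours on the initial segments of the row vertices. For $k=1$, Hetyei [4, proof of Theorem 4.4] gives a recurrence for a finite field count, refined by the number of distinct values $x_i-y_i$. Neither result is stated in the form (1), although one can also reach (1) by regrouping and summing the formula of [3]. The observation that only the *number* of colours used on one side matters is due to these authors.

### What is new

The statements in this paper are known. The contribution is the proofs.

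We make the number of unavailable colours an *input* to the counting problem, instead of a statistic to be recorded and summed over. Colouring one vertex then gives a first-order equation for the generating function itself, and (1) is that equation written out. This removes stages 1–4, the specialization and the signs. It also avoids the sum over vectors in [3].

Section 2 is the complete proof of Theorem 1. It uses one textbook fact [9, Lecture 2]: the bond lattice of a graph $G$ is the intersection lattice of its graphic arrangement, and $\operatorname{ch}(G;t)=t\chi(t)$ when $G$ is connected. The last identity is also a case of Lemma 3 below.

Sections 3–5 are independent of the needs of Theorem 1. They give short proofs of the companion results in [5]. No result of [3]–[7] is used anywhere.

## 2. Proof of Theorem 1

**From the arrangement to the graph.** Use the coordinates
$$x_1,\qquad v_j=x_{j+1},\qquad c_{i\ell}=x_i-y_{i\ell}.\tag{2}$$
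This substitution is invertible over $\mathbb Z$, and the hyperplanes become $c_{i\ell}=v_j$ for $i\le j$. This is the graphic arrangement of $G_\nu$, with one unused coordinate $x_1$. Since $G_{n,k}$ is connected, $\operatorname{ch}(G_{n,k};t)=t\,\chi(\mathcal H_{n,k};t)$.

**The count.** Fix a positive integer $t$. For $0\le d\le t$, let $P_n(d)$ be the number of proper $t$-colourings of $G_{n,k}$ in which $d$ specified colours are *banned from the column vertices*. Thus $P_0(d)=1$ and $P_n(0)=\operatorname{ch}(G_{n,k};t)$.

The vertex $v_n$ is adjacent to every column vertex, so the only effect of colouring it is to ban its colour. That colour is either one of the $d$ already banned or one of the $t-d$ others. Next colour the $k$ leaves $c_{n1},\dots,c_{nk}$ with any unbanned colours. What remains is $G_{n-1,k}$. Hence
$$P_n(d)=d\,(t-d)^k\,P_{n-1}(d)+(t-d)(t-d-1)^k\,P_{n-1}(d+1),\tag{3}$$
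where the last term is absent if $d=t$.

For $F_d=\sum_{n\ge0}P_n(d)u^n$, this says
$$F_d=\frac{1+(t-d)(t-d-1)^k\,u\,F_{d+1}}{1-d(t-d)^k\,u}.$$
Substituting successively for $d=0,1,\dots,t$ gives
$$F_0=\sum_{r\ge0}\frac{(t)_r\,\big((t-1)_r\big)^k\,u^r}{\prod_{i=0}^r\big(1-i(t-i)^ku\big)},$$
where the terms with $r>t$ are zero. Subtract $1$ and divide by $t$ to obtain (1) for this value of $t$. The coefficient of $u^n$ on each side of (1) is a polynomial in $t$, so (1) holds identically. $\square$

## 3. Complex arrangements and complete bipartite graphs

Fix $m\ge1$ and let $\omega=e^{2\pi\sqrt{-1}/m}$. For $\nu_1\ge1$, let $\mathcal H^m_\nu$ consist of the complex hyperplanes
$$x_i-\omega^px_j=y_{i\ell}\quad(1\le i<j\le n,\ 0\le p<m),\qquad x_i=y_{i\ell}\quad(1\le i\le n),$$
where $1\le\ell\le\nu_i$. Write $\mathcal H^m_{n,k}$ for the case $\nu=(k,\dots,k)$, and $\mathcal J^m_{n,k}$ for the case $\nu=(k,0,\dots,0)$. Put
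$$d_i=1+im,\qquad \pi_r=\prod_{i=0}^{r-1}(t-d_i).$$

**Theorem 2** ([5, Theorems 5.4–5.6]; see also [7] for the case $k=1$ of (a)). *For $k,m\ge1$ we have $\chi(\mathcal J^m_{1,k};t)=(t-1)^k$ and*
$$\sum_{n\ge1}\chi(\mathcal H^m_{n,k};t)\,u^{n-1}=\sum_{r\ge0}\frac{\pi_r\,\pi_{r+1}^k\,u^r}{\prod_{i=0}^r\big(1-d_i(t-d_i)^ku\big)},\tag{a}$$
$$\sum_{n\ge2}\chi(\mathcal J^m_{n,k};t)\,u^{n-2}=\sum_{r\ge0}\frac{\pi_{r+1}\big[(t-d_{r+1})^k+d_r(t-d_r)^{k-1}\big]u^r}{\prod_{i=0}^r(1-d_iu)},\tag{b}$$
$$\sum_{n\ge1}\operatorname{ch}(K_{n,k};t)\,u^{n-1}=\sum_{r\ge0}\frac{(t)_{r+1}\big[(t-r-1)^k+r(t-r)^{k-1}\big]u^r}{\prod_{i=0}^r(1-iu)}.\tag{c}$$

We first record the substitution used in Section 2. If power series $F_i$ satisfy $F_i=e_i+u(a_iF_i+b_iF_{i+1})$ for $i\ge0$, then
$$F_0=\sum_{r\ge0}\frac{b_0\cdots b_{r-1}\,e_r\,u^r}{\prod_{i=0}^r(1-a_iu)}.\tag{4}$$
Indeed, the remainder after $R$ substitutions is divisible by $u^R$. If some $b_i=0$, the later equations are not needed.

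For $s\ge1$, take as colours the set
$$T=\{0\}\cup\{a\omega^p:1\le a\le s,\ 0\le p<m\},\qquad t=|T|=1+ms.$$
The following counting principle is standard; compare [1, 2, 11].

**Lemma 3.** *Let $\mathcal A$ be an arrangement of rank $\rho$ in $\mathbb C^N$ whose hyperplanes have the form $z_a=0$ or $z_a=\omega^pz_b$. Then exactly $t^{N-\rho}\chi(\mathcal A;t)$ points of $T^N$ lie on no hyperplane.*

*Proof.* Let $X$ be an intersection of hyperplanes, and group together the coordinates linked by its equations. Each group is either forced to be zero, or consists of one free coordinate and fixed multiples of it by powers of $\omega$. So $|X\cap T^N|=t^{\dim X}$.

For a point $z$, the sum $\sum_{X\ni z}\mu(\hat0,X)$ runs over a lower interval of the intersection lattice. It is therefore $1$ if $z$ lies on no hyperplane, and $0$ otherwise. Now sum over $z\in T^N$. $\square$

*Proof of Theorem 2.* An *orbit* will mean an orbit of $T$ under multiplication by $\omega$. Let $B\subseteq T$ be a set of $d$ colours whose complement is a union of orbits of size $m$. Let $P_\nu(d)$ count the colourings of $G_\nu$ by $T$ in which adjacent vertices have colours in different orbits, and $B$ is banned from the column vertices. For the empty sequence this number is $1$.

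Put $\nu'=(\nu_1,\dots,\nu_{n-1})$. Giving $v_n$ a colour in $B$ bans nothing new, and any other colour bans $m$ more. So, as in (3), with $0^0=1$,
$$P_\nu(d)=d\,(t-d)^{\nu_n}P_{\nu'}(d)+(t-d)(t-d-m)^{\nu_n}P_{\nu'}(d+m).\tag{5}$$
By induction, this also shows that the count depends on $B$ only through $d$.

In the coordinates (2), the hyperplanes of $\mathcal H^m_\nu$ are $c_{i\ell}=0$ for $i\le n$, and $c_{i\ell}=\omega^pv_j$ for $i\le j\le n-1$. Their common intersection is the $x_1$-axis, so $N-\rho=1$. A point of $T^N$ avoiding them consists of a free value $x_1$, nonzero values for the $c_{n\ell}$, and a colouring of $G_{\nu'}$ with $B=\{0\}$. By Lemma 3,
$$\chi(\mathcal H^m_\nu;t)=(t-1)^{\nu_n}P_{\nu'}(1).\tag{6}$$
In particular, $\chi(\mathcal J^m_{1,k};t)=(t-1)^k$.

For (a), let $F_i=\sum_{j\ge0}P_{(k^j)}(d_i)u^j$, where $k^j$ in the subscript denotes $j$ copies of $k$. By (5), we can apply (4) with
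$$e_i=1,\qquad a_i=d_i(t-d_i)^k,\qquad b_i=(t-d_i)(t-d_{i+1})^k.$$
By (6), the left side of (a) is $(t-1)^kF_0$. Since $(t-1)^kb_0\cdots b_{r-1}=\pi_r\pi_{r+1}^k$, this proves (a).

For (b), let $F_i=\sum_{j\ge0}P_{(k,0^j)}(d_i)u^j$. By (6), the left side of (b) is $F_0$. Apply (4) with
$$e_i=P_{(k)}(d_i)=(t-d_i)\big[(t-d_{i+1})^k+d_i(t-d_i)^{k-1}\big],\qquad a_i=d_i,\qquad b_i=t-d_i.$$

For (c), note that $K_{n,k}=G_{(k,0^{n-1})}$. Repeat the computation for (b) with $m=1$, starting from $B=\varnothing$. This replaces $d_i$ by $i$.

In each case the coefficients are polynomials in $t$ that agree at infinitely many values. $\square$

## 4. The six-variable recurrence

Let $S$ be a finite set of positive integers with even maximum. A *surjective staircase* is a map $f$ from $S$ onto its set of even elements such that $f(a)\ge a$ for all $a$.

Let $S'$ consist of the elements of $S$ up to and including the second largest even element, with $S'=\varnothing$ if there is none. Put $S''=(S')'$. Let $a^+$ be the least even element of $S$ with $a^+\ge a$. Give each $a\in S'$ the following weight.

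| Condition | $a$ odd | $a$ even |
|---|---|---|
| $f(a)=\max S$ | $x$ | $\bar x$ |
| $f(a)=a^+$, and $a$ is alone in its fibre | $z$ | $\bar y$ |
| $f(a)=a^+$, and $a$ is not alone in its fibre | $\bar z$ | $y$ |
| otherwise | $1$ | $1$ |

Let $w(f)$ be the product of these weights. Lazar's polynomial is $\Lambda_S=\sum_fw(f)$. It equals $1$ when $S'=\varnothing$.

Let $E$ be the substitution $(x,\bar x)\mapsto(x+1,\bar x+1)$, and put
$$\alpha_\ell=x^\ell(\bar y-y-\bar x)+\ell x^{\ell-1}\bar x(z-\bar z),\qquad \beta_\ell=(\bar x+y)(x+\bar z)^\ell .$$

**Theorem 4** ([5, Theorem 6.4]). *If $S'\neq\varnothing$ and $S'\setminus S''$ has $\ell$ odd elements, then*
$$\Lambda_S=\alpha_\ell\,\Lambda_{S'}+\beta_\ell\,E\Lambda_{S'}.\tag{7}$$

We use the same decomposition as Zeng and Lazar, but replace the case-by-case summation by one product and three corrections.

*Proof.* Let $e=\max S'$. Every staircase $f$ on $S$ sends $S\setminus S'$ to $\max S$. It arises from a unique staircase $g$ on $S'$, namely $g(a)=\min(f(a),e)$, by moving a proper subset of the fibre $g^{-1}(e)$ up to $\max S$.

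Fix $g$. This fibre consists of $e$, the $\ell$ odd elements of $S'\setminus S''$, and, say, $p$ odd and $q$ even elements of $S''$. Then $w(g)=x^p\bar x^qW$, where $W$ is the weight of the elements outside the fibre. The factor $W$ is free of $x$ and $\bar x$, and the move does not change it.

Provisionally, allow every subset to move, and weight each element that stays as if it were not alone. The elements then choose independently, and the total weight is
$$(\bar x+y)(x+\bar z)^\ell(x+1)^p(\bar x+1)^q\,W=\beta_\ell\,Ew(g).$$
Only three kinds of terms need correcting.

- Nothing stays. This is forbidden, so subtract $x^\ell\bar x\,w(g)$.
- Only $e$ stays. Add $x^\ell(\bar y-y)\,w(g)$.
- Only one of the $\ell$ odd elements stays. Add $\ell x^{\ell-1}\bar x(z-\bar z)\,w(g)$ in total.

The corrections sum to $\alpha_\ell\,w(g)$. Summing over $g$ gives (7). $\square$

Say that $S$ has *type* $\nu$ if, read in increasing order, it consists of $\nu_1$ odd elements, one even element, $\nu_2$ odd elements, one even element, and so on.

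**Generating functions.** For sets $S_n$ of type $(k^n)$, the series $F=\sum_{n\ge1}\Lambda_{S_n}u^{n-1}$ satisfies
$$F=1+u(\alpha_kF+\beta_kEF).$$
For sets $S_n$ of type $(k,0^{n-1})$, the series $F=\sum_{n\ge2}\Lambda_{S_n}u^{n-2}$ satisfies
$$F=\alpha_k+\beta_k+u(\alpha_0F+\beta_0EF).$$
Applying (4) to $F_i=E^iF$ gives Theorems 7.1 and 7.2 of [5]. (In the former, the printed term $k(x+i)(z-\bar z)$ should read $k(\bar x+i)(z-\bar z)$.)

**The link with colourings.** If $S$ has type $\nu$, then
$$P_{\nu'}(d)=(-m)^{|S'|}\Lambda_S\quad\text{at}\quad(x,y,z,\bar x,\bar y,\bar z)=\Big(\frac{d-t}m,\frac{1-t}m,1,\frac{d-1}m,\frac{-t}m,1\Big).$$
Both sides are $1$ when $n=1$. For $n>1$ we have $\ell=\nu_{n-1}$ and $|S'|-|S''|=\ell+1$. At these values $E$ acts as $d\mapsto d+m$, and
$$(-m)^{\ell+1}\alpha_\ell=d(t-d)^\ell,\qquad(-m)^{\ell+1}\beta_\ell=(t-d)(t-d-m)^\ell.$$
So (7) becomes (5), and the identity follows by induction. Taking $d=1$ and using (6) gives [5, Theorem 8.3]. The shift $E$ in Lazar's recurrence thus corresponds to banning one more orbit of colours.

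## 5. D-permutations

Let $V$ be a finite set of positive integers. A permutation $\sigma$ of $V$ is a *D-permutation* if $\sigma(a)\ge a$ for odd $a$ and $\sigma(a)\le a$ for even $a$. Let $\mathcal D_V$ be the set of these, and let $c(\sigma)$ be the number of cycles of $\sigma$.

The next formula is the outcome of stages 1 and 2 of the earlier proof. We obtain it from one determinant. The use of principal minors to count colourings is in the spirit of the immanant methods of Stanley and Stembridge [10].

**Theorem 5** (Lazar and Wachs [6]). *For every such $V$,*
$$\operatorname{ch}(\Gamma_V;t)=\sum_{\sigma\in\mathcal D_V}(-1)^{|V|-c(\sigma)}\,t^{c(\sigma)}.$$

*Proof.* Put $M_{ab}=1$ if $a$ is odd and $b\ge a$, or if $a$ is even and $b\le a$. Put $M_{ab}=0$ otherwise. Consider the principal submatrix $M[C]$ for $C\subseteq V$.

If $C$ contains an edge of $\Gamma_V$, then some odd element of $C$ is immediately followed in $C$ by an even element. Their two columns in $M[C]$ are equal, so $\det M[C]=0$.

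If $C$ contains no edge, its even elements all precede its odd elements. Then $M[C]$ is block diagonal with unitriangular blocks, so $\det M[C]=1$.

Therefore, summing over all maps $\kappa:V\to\{1,\dots,t\}$ and expanding the determinants,
$$\operatorname{ch}(\Gamma_V;t)=\sum_\kappa\prod_{i=1}^t\det M[\kappa^{-1}(i)]=\sum_\kappa\ \sum_{\substack{\sigma\in\mathcal D_V\\ \kappa\circ\sigma=\kappa}}\operatorname{sgn}\sigma=\sum_{\sigma\in\mathcal D_V}\operatorname{sgn}(\sigma)\,t^{c(\sigma)}.$$
Finally, $\operatorname{sgn}\sigma=(-1)^{|V|-c(\sigma)}$. $\square$

If $V$ has type $\nu$, then $\Gamma_V\cong G_\nu$. So Theorems 1 and 5 recover the permutation interpretation of the coefficients of $\chi(\mathcal H_\nu;t)$ given in [5].

## References

1. A. Blass and B. E. Sagan, *Characteristic and Ehrhart polynomials*, J. Algebraic Combin. 7 (1998), 115–126.
2. R. Ehrenborg and M. Readdy, *On valuations, the characteristic polynomial, and complex subspace arrangements*, Adv. Math. 134 (1998), 32–42.
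3. R. Ehrenborg and S. van Willigenburg, *Enumerative properties of Ferrers graphs*, Discrete Comput. Geom. 32 (2004), 481–492.
4. G. Hetyei, *Alternation acyclic tournaments*, European J. Combin. 81 (2019), 1–21; arXiv:1704.07245.
5. A. Lazar, *Ferrers graphs, D-permutations, and surjective staircases*, arXiv:2110.14358 (2021).
6. A. Lazar and M. L. Wachs, *The homogenized Linial arrangement and Genocchi numbers*, Combinatorial Theory 2 (2022); arXiv:1910.07651.
7. A. Lazar and M. L. Wachs, *On the homogenized Linial arrangement: intersection lattice and Genocchi numbers*, Sém. Lothar. Combin. 82B (2019), Art. 93.
8. A. Randrianarivony, *Polynômes de Dumont–Foata généralisés*, Sém. Lothar. Combin. 32 (1994).
9. R. P. Stanley, *An introduction to hyperplane arrangements*, in Geometric Combinatorics, IAS/Park City Math. Ser. 13, Amer. Math. Soc., 2007, 389–496.
10. R. P. Stanley and J. R. Stembridge, *On immanants of Jacobi–Trudi matrices and permutations with restricted position*, J. Combin. Theory Ser. A 62 (1993), 261–279.
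11. T. Zaslavsky, *Biased graphs. III. Chromatic and dichromatic invariants*, J. Combin. Theory Ser. B 64 (1995), 17–88.
12. J. Zeng, *Sur quelques propriétés de symétrie des nombres de Genocchi*, Discrete Math. 153 (1996), 319–333.
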